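\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hf}{\tfrac12}
\newcommand{\tO}{\widetilde O}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sumstar}{\mathop{{\sum}^*}}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal error terms and lower order terms\\ for high moments of the Estermann function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $k\geq3$ we study the average of $|L(\frac12,\chi_1)|^2\cdots|L(\frac12,\chi_k)|^2$ over primitive characters modulo $q$ with trivial product. For $q$ prime this is essentially a $k$-th moment of the Estermann function, and Bettin evaluated it with an error $O(q^{-\delta_k+\eps})$, where $\delta_3=\frac{43}{704}$ and $\delta_k<\frac12$. We obtain the error $O(q^{-1/2+\eps})$ for all $k\geq3$ and all moduli, and we show that the exponent is best possible for every $k$.

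For $q$ prime and $k\geq4$ we also find the lower order terms. They reduce the error to $O(q^{-\lceil k/2\rceil/2+\eps})$, which is again best possible. The one exception is $k=5$, where we obtain $O(q^{-4/3+\eps})$.
\end{abstract}

\section{Introduction}

The moments of Dirichlet $L$-functions to a single modulus $q$ are a classical test of our understanding of central values. For the second moment Heath-Brown~\cite{HBa} found a complete asymptotic series. The fourth moment is much harder. Its leading term goes back to~\cite{HBb}, and a power saving was first obtained by Young~\cite{Youb}, for prime $q$; see~\cite{BFKMM,Wu} for a larger saving and for general moduli.

One can involve more $L$-functions by letting several characters vary subject to a multiplicative relation. Such averages are called wide moments in~\cite{Nor} and toroidal averages in~\cite{FKM}. We are concerned with the one introduced by Bettin~\cite{Bet19},
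\[
M_k(q):=\frac1{\varphi^*(q)^{k-1}}\sumstar_{\substack{\chi_1,\dots,\chi_k \bmod q\\ \chi_1\cdots\chi_k=\chi_0}}|L(\hf,\chi_1)|^2\cdots|L(\hf,\chi_k)|^2 .
\]
Here all the $\chi_i$ are primitive, and $\varphi^*(q)$ counts the primitive characters. Thus $M_2(q)$ is the fourth moment. Let $\nu(n)$ be the number of distinct primes dividing $n$, and put
\[
\lambda_+(y):=\log\frac y{8\pi}+\gamma,\qquad \lambda_-(y):=-\frac\pi2,\qquad
\mathscr M_k(q):=\sum_\pm\sum_{n\geq1}\frac{2^{\nu(n)}}{n^{k/2}}\lambda_\pm(q/n)^k .
\]
Bettin proved\footnote{Theorem~1 of arXiv:1701.06601 is printed without $\gamma$ and with $-\pi$ in place of $-\pi/2$. We quote the main term given by its proof.} that for $k\geq3$ and $q$ prime
\begin{equation}\label{bettin}
M_k(q)=\mathscr M_k(q)+O_\eps\big(k^{Ak}q^{-\delta_k+\eps}\big),\qquad \delta_k=\frac{k-2-3\vartheta}{2k+5},\quad\vartheta=\frac7{64}.
\end{equation}
The exponents $\delta_k$ start at $\delta_3=0.061\ldots$ and increase to $\frac12$. Our first theorem gives the exponent $\frac12$ for every $k$, and does not need $q$ to be prime.

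\begin{theo}\label{t1}
Let $k\geq3$ and $q\geq3$, with $q\not\equiv2\pmod4$. Let $\rho_k(q)\varphi^*(q)^{k-1}$ be the number of terms in the sum defining $M_k(q)$, and let $q^*:=q\prod_{p|q}p^{2/(p-1)}$. Then
\[
M_k(q)=\rho_k(q)\Big(\frac{\varphi(q)}q\Big)^k\sum_\pm\sum_{(n,q)=1}\frac{2^{\nu(n)}}{n^{k/2}}\lambda_\pm(q^*/n)^k+O_\eps\big(k^{Ak}q^{-\frac12+\eps}\big)
\]
with an absolute constant $A$. In particular, \eqref{bettin} holds with $\delta_k=\frac12$.
\end{theo}

\begin{remark}\label{rho}
There are no primitive characters when $q\equiv2\pmod4$. The function $\rho_k$ is multiplicative, and $\rho_k(p^e)$ is the probability that $k-1$ non-zero elements of a cyclic group of order $g$ have non-zero sum, where $g=p-1$ if $e=1$ and $g=p$ otherwise. Hence $\rho_k(p^e)=(1-\frac1g)(1-(1-g)^{1-k})$, and $\rho_k(q)\gg1/\log q$ unless the sum defining $M_k(q)$ is empty.
\end{remark}

The exponent $\frac12$ cannot be increased for any $k$. For $k=3$ this is part of Theorem~\ref{t4} below. For $k\geq4$ the reason is a secondary term, which is itself a moment of Dirichlet $L$-functions, with $q$ appearing as a twist. Let
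\begin{equation}\label{sing}
\mathfrak S_k(q):=\zeta(\tfrac k2)\sum_{d\geq1}\frac{d^{1-k/2}}{\varphi(d)}\sum_{\chi\bmod d}\chi(-q)\,|L(\hf,\chi)|^2\,\frac{L(\frac{k-1}2,\overline\chi)}{L(k-\frac12,\overline\chi)} .
\end{equation}

\begin{theo}\label{t2}
For $k\geq5$ the series \eqref{sing} converges absolutely, and for $q$ prime
\[
M_k(q)=\mathscr M_k(q)+2k\,\mathfrak S_k(q)\frac{(\log q)^{k-1}}{q^{1/2}}+O_k\Big(\frac{(\log q)^{k-2}}{q^{1/2}}\Big).
\]
For every $k\geq4$, the mean of $q^{1/2}(\log q)^{1-k}(M_k(q)-\mathscr M_k(q))$ over the primes $X<q\leq2X$ tends to a positive limit as $X\to\infty$.
\end{theo}

\subsection{Lower order terms and the Estermann function}

For rational $x$, the Estermann function $D(s,x)$ is the meromorphic continuation of $\sum_{n\geq1}\tau(n)e^{2\pi inx}n^{-s}$, where $\tau$ is the divisor function. The lower order terms of $M_k(q)$ involve its values at half-integers, through
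\[
E_j(x):=2(2\pi)^{-s}\Gamma(s)\,\Re\big(e^{-\pi is/2}D(s,x)\big),\qquad s=j+\hf,\quad j=0,1,2,\dots
\]
We write $E:=E_0$, so that $E(x)=\Re D(\frac12,x)+\Im D(\frac12,x)$. For $j\geq1$ the function $E_j$ is bounded.

We always write a non-zero rational as $r=\pm m/\ell$ with $\ell,m\geq1$ coprime, and we put $n(r):=\ell m$. For $q$ prime and $n(r)<q$ consider the formal power series
\[
\mathcal A_r(\xi):=\frac{\lambda_\pm(q/\ell m)}{\sqrt{\ell m}}+\sum_{i\geq0}\binom{-1/2}i(\pm\ell m)^i\Big(E_i\Big(\mp\frac{q\overline m}\ell\Big)+E_i\Big(\mp\frac{q\overline\ell}m\Big)\Big)\xi^{2i+1}-\frac{2\zeta(\frac12)^2\xi^2}{1+\xi},
\]
where a bar denotes the inverse modulo the denominator. Define $P_{k,j}(q)$ by
\begin{equation}\label{defP}
\sum_{j\geq0}P_{k,j}(q)\,\xi^j:=\sum_{n(r)<q}\Big(\frac{1-\xi^2}{1-2\xi^2}\Big)^{k-1}\mathcal A_r(\xi)^k .
\end{equation}
The contribution of each $r$ to $P_{k,j}(q)$ is a polynomial in $\log q$ whose coefficients depend only on $q$ modulo $n(r)$. For example, $P_{k,0}(q)=\mathscr M_k(q)+O(q^{1-k/2+\eps})$, and
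\begin{equation}\label{P1}
P_{k,1}(q)=2k\sum_\pm\sum_{\substack{(\ell,m)=1\\ \ell m<q}}\frac{\lambda_\pm(q/\ell m)^{k-1}}{(\ell m)^{(k-1)/2}}E\Big(\mp\frac{q\overline m}\ell\Big).
\end{equation}

\begin{theo}\label{t3}
Let $k\geq4$ and let $q$ be an odd prime. Then
\[
M_k(q)=\sum_{0\leq j<k/2}P_{k,j}(q)\,q^{-j/2}+R_k(q),\qquad R_k(q)\ll_{k,\eps}q^{-\eta_k+\eps},
\]
where $\eta_k=\frac12\lceil\frac k2\rceil$ for $k\neq5$ and $\eta_5=\frac43$. Moreover, for $j<k/2$ and $N\geq1$, the terms with $n(r)\geq N$ contribute $O_{k,\eps}(q^\eps N^{-1/2})$ to $P_{k,j}(q)$.
\end{theo}

Thus $\eta_4=1$, $\eta_6=\frac32$, $\eta_7=\eta_8=2$, and $\eta_k\to\infty$. One might expect the series to continue, as it does for the second moment. However, at this point the number of divisors of $q+1$ enters, and the bound for $R_k(q)$ is sharp. Not even the factor $q^\eps$ can be replaced by a power of $\log q$.

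\begin{theo}\label{t4}
There is a constant $c>0$ such that, for infinitely many primes $q$,
\[
M_3(q)-\mathscr M_3(q)\geq q^{-\frac12}\exp\Big(c\frac{\sqrt{\log q}}{\log\log q}\Big).
\]
If $k=4$ or $k\geq6$, then for infinitely many primes $q$
\[
R_k(q)\geq q^{-\eta_k}\exp\Big(c\frac{\log q}{\log\log q}\Big).
\]
\end{theo}

\begin{remark}\label{five}
We do not determine the true size of $R_5(q)$. The expected exponent $\frac32$ holds on average: in Section~\ref{s6} we show that $\sum_{X<q\leq2X}q^{3/2}|R_5(q)|\ll X(\log X)^A$, the sum being over primes. To reach it for every $q$, our argument would need in particular that $xyz-x-z=q$ has $O(q^{1/6+\eps})$ solutions with $x,y,z\asymp q^{1/3}$. We cannot prove this; see~\cite{CS} for a closely related equation.
\end{remark}

Bettin also evaluated the mixed moments of the real and imaginary parts of $D(\frac12,\frac aq)$, saving $q^{\delta_k}$. Here too we can take $\delta_k=\frac12$. Unlike~\cite{Bet19}, we do not include shifts.

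\begin{theo}\label{t5}
Let $q$ be an odd prime, let $k\geq3$, and let $0\leq t\leq k$ be even. Then
\begin{multline*}
\sum_{a=1}^{q-1}\big(\Re D(\hf,\tfrac aq)\big)^{k-t}\big(\Im D(\hf,\tfrac aq)\big)^t\\
=\frac{q^{k/2}}{2^{k-1}}\sum_{n\geq1}\frac{2^{\nu(n)}}{n^{k/2}}\big(\lambda_+(\tfrac qn)-\tfrac\pi2\big)^{k-t}\big(\lambda_+(\tfrac qn)+\tfrac\pi2\big)^t+O_\eps\big(k^{Ak}q^{\frac{k-1}2+\eps}\big).
\end{multline*}
\end{theo}

\subsection{Outline of the argument}

The proof of \eqref{bettin} goes through a divisor problem in $k$ variables and bounds for sums of Kloosterman sums. We use neither. Our starting point is that a high moment is governed by a few large values. This is the principle used by Conrey, Fransen, Klein and Scott~\cite{CFKS} for Dedekind sums, and in~\cite{Bet19} for very large $k$.

By orthogonality, $M_k(q)$ is the $k$-th moment over $a$ of the second moment twisted by $\chi(a)$. For $q$ prime, Bettin~\cite{Bet16} showed that this twisted moment is essentially a sum of peaks, one for each partial quotient of $a/q$. We index the peaks by the fractions $r\equiv a\pmod q$ with $n(r)<q$. The $k$-th powers of single peaks give the main term. Products of different peaks are controlled by counting pairs of congruent fractions with the divisor bound, much as in~\cite{HBb}; a similar count of pairs of large partial quotients appears in~\cite{Min}. This proves Theorem~\ref{t1}, and the argument works for any modulus.

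For Theorem~\ref{t3} we keep every monomial in which one peak has exponent greater than $k/2$. To evaluate these we need the full asymptotic expansion of $E(a/q)$ around a peak, which is Lemma~\ref{recip}. This is a form of the reciprocity law of Conrey~\cite{Con}, Young~\cite{Youa} and Bettin~\cite{Bet16}. The largest of the remaining monomials involve two peaks with exponent $\lfloor k/2\rfloor$ each. Every factorization of $q+1$ produces such a pair of peaks, and this leads to Theorem~\ref{t4}.

\subsection{Structure of the paper and notation}

In Section~\ref{s2} we collect the properties of $E$ and deduce Theorem~\ref{t2} from Theorem~\ref{t3}. Section~\ref{s3} contains two lemmas used throughout. Theorems~\ref{t1}, \ref{t5}, \ref{t3} and~\ref{t4} are proved in Sections~\ref{s4}, \ref{s5}, \ref{s6} and~\ref{s7} respectively. Lemma~\ref{recip} is proved in Section~\ref{s8}.

The letter $A$ denotes a large absolute constant and $\eps$ a small positive number; both may change at each occurrence. We write $r\sim N$ for $N\leq n(r)<2N$. When $k$ is fixed, $f\lesssim g$ and $f=\tO(g)$ mean that $|f|\leq C g\,(\log q)^{C}$ for some $C=C(k)$.

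\section{The Estermann function and the deduction of Theorem~\ref{t2}}\label{s2}

\subsection{Identities and the reciprocity formula}

Let $\zeta(s,x)=\sum_{n\in\Z,\,n+x>0}(n+x)^{-s}$ be the Hurwitz zeta-function, viewed as a periodic function of $x$. For $(h,\ell)=1$ let
\begin{equation}\label{Z}
Z(s,t;\tfrac h\ell):=\sum_{\substack{u,v\geq1\\ v\equiv hu\bmod\ell}}\frac1{u^sv^t}=\frac1{\ell^{t}}\sum_{u\geq1}\frac{\zeta(t,hu/\ell)}{u^s}=\frac1{\ell^{s+t}}\sum_{u=1}^\ell\zeta(s,\tfrac u\ell)\,\zeta(t,\tfrac{hu}\ell).
\end{equation}
The first expression converges for $\Re s,\Re t>1$ and the second for $\Re s>1$. The third gives the meromorphic continuation.

\begin{lemma}\label{basic}
For $(h,\ell)=1$ we have $E(h/\ell)\ll\ell^{1/2}\log2\ell$, and
\begin{align}
E_j(h/\ell)&=\ell^{\frac12-j}Z(\hf+j,\hf-j;\tfrac h\ell),\label{EZ}\\
E(h/\ell)&=\ell^{-\frac12}\sum_{d|\ell}\frac d{\varphi(d)}\sum_{\chi\bmod d}\chi(h)|L(\hf,\chi)|^2,\label{Echi}\\
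E(h/\ell)&\geq\zeta(\hf)^2(2-\ell^{\frac12}).\label{Elow}
\end{align}
\end{lemma}

\begin{proof}
For $\Re s>1$, Hurwitz's formula for $\zeta(1-s,x)$ and \eqref{Z} give
\[
\ell^{1-s}Z(s,1-s;\tfrac h\ell)=(2\pi)^{-s}\Gamma(s)\big(e^{-\pi is/2}D(s,\tfrac h\ell)+e^{\pi is/2}D(s,-\tfrac h\ell)\big),
\]
and \eqref{EZ} follows by continuation (cf.~\cite{Bet16}). For \eqref{Echi}, split the series $Z(s,s;h/\ell)$ according to $(u,\ell)=(v,\ell)=\ell/d$, detect the congruence with characters modulo $d$, and continue to $s=\frac12$.

Next, $\ell^{1/2}E(h/\ell)=\sum_{u=1}^\ell\zeta(\frac12,\frac u\ell)\zeta(\frac12,\frac{hu}\ell)$. The upper bound follows from Cauchy's inequality, since $\zeta(\frac12,x)\ll x^{-1/2}$ on $(0,1]$. On this interval $\partial_x\zeta(\frac12,x)=-\frac12\zeta(\frac32,x)<0$, so $\zeta(\frac12,x)\geq\zeta(\frac12)$. As $\sum_{u=1}^\ell\zeta(\frac12,\frac u\ell)=\ell^{1/2}\zeta(\frac12)$, we get
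\[
0\leq\sum_{u=1}^\ell\big(\zeta(\hf,\tfrac u\ell)-\zeta(\hf)\big)\big(\zeta(\hf,\tfrac{hu}\ell)-\zeta(\hf)\big)=\ell^{\frac12}E(h/\ell)+(\ell-2\ell^{\frac12})\zeta(\hf)^2 .\qedhere
\]
\end{proof}

The next lemma is proved in Section~\ref{s8}. The case $\ell=m=1$ is essentially the series of~\cite{HBa}. For prime arguments, the case $\ell=1$ is in~\cite{Bet16}, as is a three-term relation with error $O(\log q)$.

\begin{lemma}\label{recip}
Let $q\geq1$ and $(a,q)=1$. Let $\ell,m\geq1$, and suppose that $(\ell,\pm m)$ is a primitive vector of the lattice $\Lambda=\{(u,v)\in\Z^2:v\equiv au\bmod q\}$, with $b:=q/\ell m\geq1$. Define $h,h'$ by $a\ell-hq=\pm m$ and $\overline am-h'q=\pm\ell$, where $a\overline a\equiv1\pmod q$. Then $(h,\ell)=(h',m)=1$, and for every $J\geq1$
\[
E(a/q)=b^{\frac12}\lambda_\pm(b)+\sum_{0\leq j<J}\binom{-1/2}j(\pm b)^{-j}\big(E_j(\overline h/\ell)+E_j(\overline{h'}/m)\big)+O_J(b^{-J}).
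\]
If $(\ell m,q)=1$, then $\overline h\equiv\mp q\overline m\pmod\ell$ and $\overline{h'}\equiv\mp q\overline\ell\pmod m$.
\end{lemma}

\subsection{Proof of Theorem~\ref{t2}}

By Theorem~\ref{t3}, for $k\geq4$ we have $M_k(q)=\mathscr M_k(q)+q^{-1/2}P_{k,1}(q)+O(q^{-1+\eps})$.

Let $k\geq5$. Since $E(h/\ell)\ll\ell^{1/2}\log2\ell$, formula \eqref{P1} gives
\[
P_{k,1}(q)=2k(\log q)^{k-1}\sum_{\substack{(\ell,m)=1\\ \ell m<q}}\frac{E(-q\overline m/\ell)}{(\ell m)^{(k-1)/2}}+O\big((\log q)^{k-2}\big).
\]
We insert \eqref{Echi}. The absolute values of its terms add up to $E(1/\ell)$. So the resulting series converges absolutely, and the condition $\ell m<q$ can be dropped at a cost $O(q^{-1/2+\eps})$. Writing $\ell=dg$ and using
\[
\sum_{(g,m)=1}\frac{\overline\chi(m)}{g^{k/2}m^{(k-1)/2}}=\zeta(\tfrac k2)\frac{L(\frac{k-1}2,\overline\chi)}{L(k-\frac12,\overline\chi)},
\]
we obtain $\mathfrak S_k(q)$. This proves the first assertion.

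Now let $k\geq4$, and average $(\log q)^{1-k}P_{k,1}(q)$ over the primes in $(X,2X]$. By the last part of Theorem~\ref{t3} we may restrict \eqref{P1} to $\ell m\leq X^{1/2}$. By \eqref{Echi}, Parseval's identity and the classical bound $\sum_{\chi\bmod d}|L(\frac12,\chi)|^4\ll d^{1+\eps}$, the mean of $|E(h/\ell)|$ over the reduced classes $h$ is $O(\ell^\eps)$. The Brun--Titchmarsh inequality then shows that the term $(\ell,m)$ has average $O((\ell m)^{-3/2+\eps})$, uniformly in $X$. We may therefore take the limit term by term, using the prime number theorem for progressions. The limit is $2k$ times the contribution of the principal characters to \eqref{sing}, which is positive.\qed

\section{Counting fractions and the approximate functional equation}\label{s3}

Let $\cU_d$ be the set of non-zero rationals $r$ with $(n(r),d)=1$. Its elements define reduced residue classes modulo $d$.

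\begin{lemma}\label{count}
Let $d,N,N'\geq1$.
\begin{enumerate}
\item[(i)] Each class modulo $d$ contains $O((1+N/d)\log2N)$ elements $r\in\cU_d$ with $n(r)\leq N$.
\item[(ii)] There are $O_\eps((NN')^{1+\eps}/d)$ pairs of distinct $r,r'\in\cU_d$ with $r\equiv r'\pmod d$, $n(r)\leq N$ and $n(r')\leq N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the fractions of the class with $L\leq\ell<2L$. They satisfy $|r|\leq N/L^2$ and are spaced by at least $d/4L^2$, so there are at most $1+8N/d$ of them. Now sum over powers of two $L\leq N$.

(ii) By symmetry we may assume $|r|\geq|r'|$. Let $|r|=m/\ell$ and $|r'|=m'/\ell'$. Then $r/r'=u/v$ with $u=m\ell'$ and $v=\pm\ell m'$. We have $|v|\leq u$, $u\neq v$ and $u\equiv v\pmod d$. Hence
\begin{equation}\label{uv}
u=hd+v,\qquad 1\leq h\leq 2u/d,\qquad u|v|=n(r)n(r').
\end{equation}
Thus $h|v|\leq2NN'/d$, and each $(h,v)$ arises from at most $2\tau(|v|)\tau(hd+v)$ pairs.
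\end{proof}

\begin{lemma}\label{afe}
Let $q\geq3$. There is a function $w$ on $\cU_q$ such that
\[
|L(\hf,\chi)|^2=\sum_{r\in\cU_q}w(r)\chi(r)
\]
for every primitive $\chi$ modulo $q$. Writing $n=n(r)$ and $\pm=\sgn r$, it satisfies
\begin{align}
w(r)&\ll W(n):=n^{-\frac12}(1+n/q)^{-2}\log^2q,\label{wb}\\
w(r)&=w_0(r)+O\big(\tau(q)q^{-\frac12}\big),\qquad w_0(r):=\frac{\varphi(q)}q\,n^{-\frac12}\lambda_\pm(q^*/n).\label{wa}
\end{align}
\end{lemma}

\begin{proof}
Let $\chi(-1)=(-1)^{\mathfrak a}$ with $\mathfrak a\in\{0,1\}$, and put $g_{\mathfrak a}(s):=\pi^{-s}\Gamma(\frac14+\frac{\mathfrak a+s}2)^2/\Gamma(\frac14+\frac{\mathfrak a}2)^2$. By the functional equation,
\[
F(s):=(1-4s^2)^2q^sg_{\mathfrak a}(s)L(\hf+s,\chi)L(\hf+s,\overline\chi)
\]
is entire and even. So $|L(\frac12,\chi)|^2=F(0)=\frac2{2\pi i}\int_{(2)}F(s)\frac{ds}s$. On this line the product of the two $L$-functions is $\zeta_q(1+2s)\sum_{0<r\in\cU_q}\chi(r)n(r)^{-1/2-s}$, where $\zeta_q$ is $\zeta$ without its Euler factors at $p\mid q$. Since $2g_{\mathfrak a}=(g_0+g_1)+\chi(-1)(g_0-g_1)$, we may take
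\[
w(r):=\frac{n^{-1/2}}{2\pi i}\int_{(2)}(g_0(s)\pm g_1(s))(1-4s^2)^2\zeta_q(1+2s)\Big(\frac qn\Big)^s\frac{ds}s .
\]
For \eqref{wb} we stay on $\Re s=2$ if $n\geq q$, and move to $\Re s=1/\log q$ otherwise. For \eqref{wa} we move to $\Re s=-\frac12$, where $(1-4s^2)^2$ cancels the pole of $g_0$. The new integral contributes $O(\tau(q)q^{-1/2})$. The residue at $0$ gives $w_0(r)$, because
\begin{gather*}
g_0+g_1=2-2(\gamma+\log8\pi)s+O(s^2),\qquad g_0-g_1=-\pi s+O(s^2),\\
\zeta_q(1+2s)=\frac{\varphi(q)}q\Big(\frac1{2s}+\gamma+\sum_{p|q}\frac{\log p}{p-1}+O_q(|s|)\Big).\qedhere
\end{gather*}
\end{proof}

\section{Diagonal and off-diagonal terms for a general modulus}\label{s4}

In this section we prove Theorem~\ref{t1}. Implied constants do not depend on $k$, and we use freely that $(A\log y)^{Ak}\ll_\eps k^{2Ak}y^\eps$ for $y\geq3$. For $r\in\cU_q$ and $(a,q)=1$ put
\[
c(r):=\sumstar_{\chi\bmod q}\chi(r)=\sum_{\substack{d|q\\ r\equiv1\bmod d}}\mu(q/d)\varphi(d),\qquad y_r(a):=w(r)c(r/a).
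\]
By orthogonality and Lemma~\ref{afe},
\begin{equation}\label{open}
M_k(q)=\frac1{\varphi(q)\varphi^*(q)^{k-1}}\sum_{a}\ \sum_{r_1,\dots,r_k\in\cU_q}y_{r_1}(a)\cdots y_{r_k}(a),
\end{equation}
where $a$ runs over the reduced classes modulo $q$.

\subsection{The diagonal terms}

Orthogonality also gives $\sum_ac(r/a)^k=\rho_k(q)\varphi(q)\varphi^*(q)^{k-1}$. So the terms with $r_1=\dots=r_k$ contribute $\rho_k(q)\sum_rw(r)^k$. Since $k\geq3$, the bounds \eqref{wb} and \eqref{wa} yield
\[
\sum_r|w(r)^k-w_0(r)^k|\ll\frac{\tau(q)(A\log q)^{2k}}{q^{1/2}}\sum_{n\leq q}\frac{\tau(n)}n+\sum_{n>q}\frac{\tau(n)(A\log n)^{2k}}{n^{3/2}}\ll k^{Ak}q^{-\frac12+\eps}.
\]
There are $2^{\nu(n)}$ fractions of each sign with $n(r)=n$. Hence $\rho_k(q)\sum_rw_0(r)^k$ is the main term of Theorem~\ref{t1}.

\subsection{The off-diagonal terms}

We need a pointwise bound and a bound for pairs. By Lemma~\ref{count}(i),
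\begin{equation}\label{single}
\sum_{r\sim N}|y_r(a)|\ll W(N)\sum_{d|q}\varphi(d)\Big(1+\frac Nd\Big)\log2N\ll W(N)\,(q+\tau(q)N)\log2N .
\end{equation}
In particular $\sum_r|y_r(a)|\ll q\log^2q$.

For $d,d'\mid q$, the congruences $a\equiv r\pmod d$ and $a\equiv r'\pmod{d'}$ have $\varphi(q)/\varphi([d,d'])$ reduced solutions if $r\equiv r'$ modulo $(d,d')$, and none otherwise. We have $\varphi(d)\varphi(d')=\varphi((d,d'))\varphi([d,d'])$. So Lemma~\ref{count}(ii), with modulus $(d,d')$, gives
\begin{equation}\label{double}
\sum_a\sum_{\substack{r\sim N,\ r'\sim N'\\ r\neq r'}}|y_r(a)y_{r'}(a)|\ll W(N)W(N')\,q\,\tau(q)^2(NN')^{1+\eps}.
\end{equation}

Consider now the terms of \eqref{open} in which the $r_i$ are not all equal. At the cost of a factor $k$ we may assume that $r_1,r_2,r_3$ are not all equal. The sums over the other variables contribute at most $(Aq\log^2q)^{k-3}$. We localize $r_i\sim N_i$ for $i\leq3$, and by symmetry we assume $N_1\leq N_2\leq N_3$.

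If $r_1\neq r_2$, we apply \eqref{single} to $r_3$ and then \eqref{double} to $(r_1,r_2)$. If $r_1=r_2\neq r_3$, we use $y_{r_1}(a)\ll qW(N_2)$ and apply \eqref{double} to $(r_2,r_3)$. In both cases the sum over $a,r_1,r_2,r_3$ is
\[
\ll q^{2+\eps}N_3^{\frac12+\eps}(1+N_3/q)^{-1}.
\]
Summing over powers of two $N_1,N_2,N_3$ gives $O(q^{5/2+\eps})$. Since $\varphi(q)\geq\varphi^*(q)\gg q/\log^2q$, the off-diagonal terms of \eqref{open} contribute $O((A\log q)^{4k}q^{-1/2+\eps})$.

This proves the formula of Theorem~\ref{t1}. For $q$ prime its main term is $\mathscr M_k(q)+O(k^{Ak}q^{-1+\eps})$, by Remark~\ref{rho}.\qed

\section{The peaks of the twisted second moment}\label{s5}

In Sections~\ref{s5}--\ref{s7}, $q$ is an odd prime and $a$ runs over the non-zero classes modulo $q$. Put
\[
M(a):=\frac{q^{1/2}}{q-1}\sumstar_{\chi\bmod q}|L(\hf,\chi)|^2\,\overline\chi(a).
\]
This is real. By orthogonality and by \eqref{Echi},
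\begin{equation}\label{ME}
q^{k/2}M_k(q)=\Big(\frac{q-1}{q-2}\Big)^{k-1}\sum_aM(a)^k,\qquad M(a)=E(a/q)-\frac{2\zeta(\frac12)^2}{q^{1/2}+1}.
\end{equation}
Let $\cR$ be the set of $r$ with $n(r)<q$, and let $\cR(a):=\{r\in\cR:r\equiv a\bmod q\}$. Lemma~\ref{count}(i) gives $|\cR(a)|\ll\log q$. For $r\in\cR$ of sign $\pm$ we set
\[
b(r):=q/n(r),\qquad X_r:=b(r)^{\frac12}\lambda_\pm(b(r)).
\]
Given $a$, we denote by $b_1\geq b_2\geq b_3$ the three largest of the numbers $b(r)$ with $r\in\cR(a)$, counted with multiplicity. We put $b_i=1$ if $|\cR(a)|<i$. A \emph{pair} is a set $\{r,r'\}$ of two distinct elements of $\cR$ that are congruent modulo $q$.

The first formula below is a variant of the continued fraction formula of~\cite{Bet16}.

\begin{lemma}\label{peaks}
We have
\begin{gather}
M(a)=X_*(a)+\sum_{r\in\cR(a)}X_r\quad\text{with}\quad X_*(a)\ll\log^3q,\label{dec}\\
b_1b_2b_3\leq8q,\label{three}\\
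\sum_ab_1\ll q\log^2q,\qquad\sum_ab_1b_2\ll q^{1+\eps}.\label{two}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{afe},
\[
M(a)=q^{\frac12}\sum_{r\equiv a\bmod q}w(r)-\frac{q^{1/2}}{q-1}\sum_{r\in\cU_q}w(r).
\]
By \eqref{wb} the last term is $O(\log^3q)$. So is the contribution of $n(r)>q$ to the first term, by Lemma~\ref{count}(i). For $r\in\cR(a)$, \eqref{wa} gives $q^{1/2}w(r)=X_r+O(1)$. This proves \eqref{dec}.

Let $r\neq r'$ be in $\cR(a)$, with $|r|=m/\ell$, $|r'|=m'/\ell'$ and $\ell\leq\ell'$. Then $q\leq m\ell'+m'\ell$, whence
\[
1\leq\frac{\ell'}{\ell\,b(r)}+\frac1{b(r')}.
\]
If $b(r')\geq2$, this gives $\ell'\geq\ell\,b(r)/2$. Also $\ell\,b(r)\leq q$ for every $r$. Ordering by denominators, we see that for any $t\geq1$ elements of $\cR(a)$ with $b(r)\geq2$, the product of the $b(r)$ is at most $2^{t-1}q$. This implies \eqref{three}.

The first bound in \eqref{two} follows from $\sum_{r\in\cR}b(r)\ll q\log^2q$. For the second, it remains to sum $b(r)b(r')$ over all pairs. By \eqref{uv} with $d=q$ we have $1<b(r)b(r')=q^2/(u|v|)\leq2q/(h|v|)$. Therefore
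\begin{equation}\label{pairs}
\sum_{\{r,r'\}}b(r)b(r')\ll q\sum_{\substack{1\leq h|v|\leq2q\\ hq+v\geq1}}\frac{\tau(|v|)\tau(hq+v)}{h|v|}\ll q^{1+\eps}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t5}]
The real and imaginary parts of $D(\frac12,x)$ are $\frac12(E(x)\pm E(-x))$. So \eqref{ME} and \eqref{dec} give
\begin{align*}
\Re D(\hf,\tfrac aq)&=\frac12\sum_{r\in\cR(a)}b(r)^{\frac12}\big(\lambda_+(b(r))-\tfrac\pi2\big)+O(\log^3q),\\
\Im D(\hf,\tfrac aq)&=\frac12\sum_{r\in\cR(a)}\sgn(r)\,b(r)^{\frac12}\big(\lambda_+(b(r))+\tfrac\pi2\big)+O(\log^3q).
\end{align*}
We multiply out and sum over $a$. The terms in which the same $r$ is chosen $k$ times give the main term restricted to $n<q$, and the tail $n\geq q$ is admissible. For each $a$, the other terms add up to
\[
\ll(A\log q)^{3k}\,b_1^{(k-1)/2}b_2^{1/2}\leq(A\log q)^{3k}q^{(k-3)/2}\,b_1b_2 .
\]
We conclude by \eqref{two}.
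\end{proof}

\section{Extracting the lower order terms}\label{s6}

In this section we prove Theorem~\ref{t3}. We fix $k\geq4$ and write
\[
\kappa:=\lfloor k/2\rfloor,\qquad K:=\lceil k/2\rceil,\qquad\iota:=k-2\kappa\in\{0,1\}.
\]

\subsection{Separating the dominant peak}

Expand the $k$-th power of \eqref{dec} into monomials in $X_*(a)$ and the $X_r$. In each monomial at most one $X_r$ has exponent greater than $k/2$. Hence, with $Y_r:=M(r)-X_r$,
\begin{equation}\label{split}
M(a)^k=\sum_{r\in\cR(a)}\ \sum_{0\leq j<K}\binom kjX_r^{k-j}Y_r^j+\Delta(a),
\end{equation}
where $\Delta(a)$ is the sum of the monomials in which every $X_r$ has exponent at most $\kappa$. There are $\tO(1)$ of these, and $X_r\lesssim b(r)^{1/2}$. By \eqref{three},
\begin{equation}\label{Delta}
\Delta(a)\lesssim(b_1b_2)^{\kappa/2}b_3^{\iota/2}\ll
\begin{cases}q^{\kappa/2-1}\,b_1b_2&\text{if }k\neq5,\\ q^{1/6}\,b_1b_2&\text{if }k=5.\end{cases}
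\end{equation}
For odd $k\geq7$ we wrote the middle expression as $b_1b_2\,(b_1b_2)^{(\kappa-3)/2}(b_1b_2b_3)^{1/2}$. For $k=5$ we used $b_3\leq2q^{1/3}$.

\subsection{Inserting the reciprocity formula}

Let $r\in\cR$, $n=n(r)$ and $b=b(r)$. Write $\mathcal A_r(\xi)=\sum_{t\geq0}\alpha_t\xi^t$ and $\beta=\beta(r):=1+|\alpha_1|$. Then
\begin{equation}\label{alpha}
|\alpha_1|\leq\beta,\qquad \alpha_t\lesssim n^{(t-1)/2}\quad\text{for }0\leq t\leq K,\ t\neq1.
\end{equation}
From now on $\xi=q^{-1/2}$. We have $\xi X_r=\alpha_0$. By \eqref{ME} and Lemma~\ref{recip},
\begin{equation}\label{Y}
\xi Y_r=\sum_{1\leq t<K}\alpha_t\xi^t+O\big(n^{(K-1)/2}\xi^K\big).
\end{equation}
In particular $\alpha_1=Y_r+O(1)$. So \eqref{dec} and \eqref{three} give
\begin{equation}\label{beta}
\beta(r)^2\lesssim1+\sum_{r'\in\cR(r),\ r'\neq r}b(r')\lesssim n(r).
\end{equation}

We now multiply out
\[
\Big(\frac{1-\xi^2}{1-2\xi^2}\Big)^{k-1}\sum_{0\leq j<K}\binom kj\alpha_0^{k-j}(\xi Y_r)^j,
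\]
using \eqref{Y} and the Taylor expansion of the first factor with remainder $O(\xi^K)$. Both remainders are treated as terms of degree $K$. A typical product has degree $e$ from the first factor and degrees $t_1,\dots,t_k$ from the others, and at most $K-1$ of the $t_i$ are non-zero. Let $T=\sum t_i$, and let $j_0$ be the number of $t_i$ equal to $1$. By \eqref{alpha} the product is
\[
\lesssim\xi^{e+T}n^{(T-k)/2}\beta^{j_0}=\xi^k\,b^{(k-T-e)/2}\,n^{-e/2}\beta^{j_0}.
\]
The products with $e+T<K$ add up exactly to the contribution of $r$ to $\sum_{j<K}P_{k,j}(q)\xi^j$.

We claim that the other products are $\lesssim\xi^kb^{\kappa/2}\beta^{K-2}$. This is clear if $j_0\leq K-2$. If $j_0=K-1$, then $T=K-1$ and so $e\geq1$, and the claim follows from \eqref{beta}.

Since $K-2\leq\kappa-1$, \eqref{beta} also gives $\sum_{r\in\cR(a)}b(r)^{\kappa/2}\beta(r)^{K-2}\lesssim b_1^{\kappa/2}b_2^{(\kappa-1)/2}$. Summing \eqref{split} over $a$ and using \eqref{ME}, we arrive at
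\begin{equation}\label{R}
q^{k/2}R_k(q)=\Big(\frac{q-1}{q-2}\Big)^{k-1}\sum_a\Delta(a)+\tO\Big(\sum_a(b_1b_2)^{\kappa/2}b_2^{-1/2}\Big).
\end{equation}
By \eqref{Delta} and \eqref{two} the right hand side is $O(q^{\kappa/2+\eps})$ if $k\neq5$, and $O(q^{7/6+\eps})$ if $k=5$. This is the required bound for $R_k(q)$.

\subsection{The tails of the coefficients}

By \eqref{alpha}, the contribution of $r$ to $P_{k,j}(q)$ is $\lesssim n(r)^{(j-k)/2}\beta(r)^j$. By \eqref{beta} and Lemma~\ref{count}(ii), for $N<q$ we have
\[
\sum_{r\in\cR,\ r\sim N}\beta(r)^2\ll q^\eps\Big(N+\max_{N'\leq q}\frac q{N'}\cdot\frac{NN'}q\Big)\ll q^\eps N .
\]
Since also $\beta(r)\lesssim N^{1/2}$, the terms $r\sim N$ contribute $O(q^\eps N^{(j-k)/2+\max(1,j/2)})$. For $k\geq4$ and $j<k/2$ the exponent of $N$ is at most $-\frac12$. This completes the proof of Theorem~\ref{t3}.\qed

\subsection{The fifth moment on average}

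We prove the estimate in Remark~\ref{five}. By \eqref{Delta} and \eqref{R} we have $q^{5/2}R_5(q)\lesssim\sum_ab_1b_2b_3$.

Let $r=\pm m/\ell\in\cR(a)$ and $a\ell-hq=\pm m$. Then $|a/q-h/\ell|=1/(b(r)\ell^2)$. If $b(r)>2$, Legendre's theorem shows that $h/\ell$ is a convergent of $a/q$, and the next partial quotient is at least $b(r)-2$. Thus $b_1b_2b_3\ll c_1\cdots c_t$ for some $t\leq3$ partial quotients $c_i$ of $a/q$ in distinct positions.

For $q\leq2X$, replacing these $c_i$ by $1$ produces a continued fraction with denominator $O(X/(c_1\cdots c_t))$. There are $O(X^2/(c_1\cdots c_t)^2)$ such continued fractions, and $O(\log^3X)$ choices for the positions. Summing over the $c_i$ gives $\sum_{q\leq2X}\sum_ab_1b_2b_3\ll X^2\log^6X$, as required.

\section{Large values of the error terms}\label{s7}

In this section we prove Theorem~\ref{t4}. We call a pair \emph{special} if the ratio of its elements is $q+1$. In \eqref{uv} and \eqref{pairs} this is the case $v=h$. Comparing numerators and denominators, we see that the special pairs are
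\begin{equation}\label{special}
r=\pm\frac{mx}\ell,\qquad r'=\pm\frac m{\ell y},\qquad xy=q+1,\quad(\ell,mx)=(m,\ell y)=1,
\end{equation}
where the signs agree and $\ell m\max(x,y)<q$. For such a pair
\[
h=\ell m,\qquad b(r)=\frac q{hx},\qquad b(r')=\frac q{hy},\qquad b(r)b(r')\asymp\frac q{h^2}.
\]

\subsection{Choosing the primes}

\begin{lemma}\label{primes}
There are infinitely many primes $q$ with the following two properties. The integer $q+1$ has $\gg\log q/\log\log q$ distinct prime factors of size $O(\log q)$, and
\[
\sum_{\{r,r'\}\ \mathrm{not\ special}}b(r)b(r')\ll q(\log q)^A .
\]
\end{lemma}

\begin{proof}
We use two known results. The first is due to Alford, Granville and Pomerance~\cite[Theorem~2.1]{AGP}. For each large $X$ there is a set of $O(1)$ integers, all greater than $1$, with the following property: if $Q\leq X^{1/5}$ is divisible by none of them, then each reduced class modulo $Q$ contains $\gg X/(\varphi(Q)\log X)$ primes up to $X$. The second is the inequality
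\begin{equation}\label{landreau}
\tau(n)\ll\sum_{d|n,\ d\leq n^{1/4}}\tau(d)^A,
\end{equation}
for which see Landreau~\cite{Lan}.

Let $Q$ be the product of the primes $p\leq\frac1{10}\log X$, with $O(1)$ of them omitted so that the first result applies. Then $Q=X^{1/10+o(1)}$. By \eqref{pairs}, for primes $q\leq X$ the sum in the lemma is $O(q\,\Theta(q))$, where
\[
\Theta(q):=\sum_{\substack{1\leq h|v|\leq2X\\ v\neq h,\ hq+v\geq1}}\frac{\tau(|v|)\tau(hq+v)}{h|v|}.
\]
We sum $\Theta(q)$ over all positive integers $q=Qt-1\leq X$. Fix $h\neq v$ and apply \eqref{landreau} to $hq+v=hQt+v-h$. Only $d\leq2X^{1/2}\leq X/Q$ occur, and the congruence $hQt\equiv h-v\pmod d$ has at most $(d,h-v)$ solutions $t$ modulo $d$. Hence
\[
\sum_q\tau(hq+v)\ll\frac XQ\sum_{d\leq X}\frac{\tau(d)^A\,(d,h-v)}d\ll\frac XQ\,\tau(|h-v|)^A(\log X)^A .
\]
To sum over $h$ and $v$ we use
\[
\tau(|v|)\tau(|h-v|)^A\leq\tau(|v|)^2+\tau(|h-v|)^{2A},\qquad h|v|\geq\hf|h-v|\min(h,|v|).
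\]
We obtain $\sum_q\Theta(q)\ll XQ^{-1}(\log X)^A$. So some prime $q\leq X$ with $Q\mid q+1$ has $\Theta(q)\ll(\log X)^A$. Finally $\log q\asymp\log X$, because $q\geq Q-1$.
\end{proof}

For the rest of this section $q$ is a large prime given by Lemma~\ref{primes}. For some $c>0$ we then have
\begin{equation}\label{many}
\sum_{x|q+1}x^{-\frac12}\geq\exp\Big(2c\frac{\sqrt{\log q}}{\log\log q}\Big),\qquad\tau(q+1)\geq\exp\Big(2c\frac{\log q}{\log\log q}\Big).
\end{equation}

\subsection{The third moment}

We cube \eqref{dec} and sum over $a$. The monomials containing $X_*(a)$ are $\tO(b_1)$, so they contribute $\tO(q)$.

Next consider the monomials with three distinct $r$. They are $\lesssim(b_1b_2b_3)^{1/2}\leq b_1b_3\leq b_1b_2$. No element of $\cR$ lies in two special pairs, since two elements of $\cR$ cannot have ratio $(q+1)^2$. So one of $b_1b_2$ and $b_1b_3$ comes from a pair that is not special. By Lemma~\ref{primes} these monomials also contribute $\tO(q)$.

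The same holds for the monomials $X_r^2X_{r'}$ when $\{r,r'\}$ is not special, and when $\min(b(r),b(r'))<200$. Finally, $\sum_{r\in\cR}X_r^3=q^{3/2}\mathscr M_3(q)+\tO(q)$. We conclude that
\[
q^{\frac32}\big(M_3(q)-\mathscr M_3(q)\big)=3\sum_{\substack{\{r,r'\}\text{ special}\\ b(r),\,b(r')\geq200}}\big(X_r^2X_{r'}+X_rX_{r'}^2\big)+\tO(q).
\]
We group $\{r,r'\}$ with $\{-r,-r'\}$. We have $\lambda_+(b)\geq2$ for $b\geq200$, and $2^3-(\pi/2)^3>1$. So each group contributes at least $b(r)b(r')^{1/2}>0$ to the sum. We keep only the groups with $h=1$ and $400\leq x\leq q/200$. This omits $O(1)$ divisors $x$ of $q+1$, and each remaining divisor contributes $\gg qx^{-1/2}$. The first part of Theorem~\ref{t4} now follows from \eqref{many}.

\subsection{The higher moments}

Let $k=4$ or $k\geq6$, and put $H:=\tau(q+1)^{1/10}$. By \eqref{many}, $H$ exceeds every fixed power of $\log q$. We call a special pair \emph{good} if $h\leq H$ and $\min(x,y)\geq H^5$. The sum of $b(r)b(r')$ over all special pairs is $O(qH^{10})$. Over those that are not good it is
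\[
\ll q\sum_{h>H}\frac{\tau(h)}{h^2}H^{10}+q\sum_{h\geq1}\frac{\tau(h)}{h^2}H^5\ll qH^{19/2}.
\]
By Lemma~\ref{primes}, \eqref{two} and \eqref{Delta}, the classes $a$ for which $\cR(a)$ contains no good pair therefore contribute $\tO(q^{\kappa/2}H^{19/2})$ to \eqref{R}.

Suppose that $\cR(a)$ contains a good pair $\{r,r'\}$. Then $b(r),b(r')\gg H^4$, while by \eqref{three} any other $r''\in\cR(a)$ has $b(r'')\ll H^2$. So the good pair is unique, it accounts for $b_1$ and $b_2$, and $b_3/b_2\ll H^{-2}$. Put $V:=M(a)-X_r-X_{r'}$. Isolating the monomials divisible by $(X_rX_{r'})^\kappa$, we get
\[
\Delta(a)=\frac{k!}{\kappa!^2}(X_rX_{r'})^\kappa V^\iota+\tO\big((b_1b_2)^{\kappa/2}b_3^{\iota/2}(b_3/b_2)^{1/2}\big).
\]
By \eqref{Delta} this error is $\tO(q^{\kappa/2-1}b_1b_2/H)$, and so is the corresponding term of the error in \eqref{R}. Hence
\begin{equation}\label{good}
q^{k/2}R_k(q)=\Big(\frac{q-1}{q-2}\Big)^{k-1}\frac{k!}{\kappa!^2}\,S+\tO\big(q^{\kappa/2}H^{19/2}\big),\qquad S:=\sum_{\{r,r'\}\text{ good}}(X_rX_{r'})^\kappa V^\iota .
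\end{equation}
By \eqref{many}, it suffices to prove that $S\gg q^{\kappa/2}H^{10}$.

For a good pair we have
\begin{equation}\label{XX}
X_rX_{r'}=\frac q{h\sqrt{q+1}}\,\lambda_\pm\Big(\frac q{hx}\Big)\lambda_\pm\Big(\frac q{hy}\Big)>0.
\end{equation}
Let $S_1$ be the sum of $(X_rX_{r'})^\kappa$ over the good pairs with $h=1$. At least $H^{10}-2H^5$ factorizations $xy=q+1$ occur in it, so $S_1\gg q^{\kappa/2}H^{10}$. If $k$ is even, then $S\geq S_1$ and we are done.

If $k$ is odd, then $\kappa\geq3$ and we have to control the sign of $V$. By \eqref{ME} and Lemma~\ref{recip} with $J=1$, applied to $r=\pm mx/\ell$,
\[
M(a)=X_r+E\Big(\mp\frac{q\,\overline{mx}}\ell\Big)+E\Big(\mp\frac{q\overline\ell}{mx}\Big)+o(1).
\]
We apply Lemma~\ref{recip} again, to the last value of $E$. The relevant lattice is $\{(u,v):\ell v\pm qu\equiv0\bmod mx\}$. It contains $(\ell m,\pm m)$, because $x\mid q+1$. This vector is primitive in the lattice, since it could be divided by a prime $p$ only if $p\mid(m,y)$. The corresponding value of $b$ is $x/h=b(r')(1+1/q)$, so the leading term is $X_{r'}+o(1)$. Thus, uniformly over the good pairs,
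\[
V=E(u_1/\ell)+E(u_2/h)+E(u_3/m)+o(1)
\]
for certain reduced fractions $u_1/\ell$, $u_2/h$, $u_3/m$.

For $h=1$ this gives $V=3\zeta(\frac12)^2+o(1)$. For $h\geq2$, \eqref{Elow} and $\sqrt\ell+\sqrt m\leq1+\sqrt h$ give $V\geq-2\zeta(\frac12)^2h^{1/2}$. By \eqref{XX}, $X_rX_{r'}$ is at most $1/h$ times its value at the good pair with $h=1$ and the same $x$, $y$ and sign. Therefore
\[
S\geq\zeta(\hf)^2\Big(3-o(1)-2\sum_{h\geq2}\frac{\tau(h)}{h^{\kappa-1/2}}\Big)S_1 .
\]
The last sum is at most $\zeta(\frac52)^2-1<1$. So $S\gg S_1$, and Theorem~\ref{t4} is proved.\qed

\section{Proof of the reciprocity formula}\label{s8}

We prove Lemma~\ref{recip} by cutting the series $Z(s,s;a/q)$ in two and applying a Mellin transform to each half. For $\ell=m=1$ and the plus sign this is Atkinson's dissection, combined with a Mellin--Barnes integral as in Katsurada~\cite{Kat}.

\subsection{The dissection}

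The vectors of $\Lambda$ are $(u,v)=(u,au-gq)$ with $u,g\in\Z$. The vector $(\ell,\pm m)$ corresponds to $(u,g)=(\ell,h)$, so its primitivity means that $(h,\ell)=1$. Moreover
\[
\ell v\mp mu=qf,\qquad f:=hu-g\ell,
\]
and $(u,v)\mapsto(f,u)$ is a bijection from $\Lambda$ onto $\{(f,u)\in\Z^2:u\equiv\overline hf\bmod\ell\}$. Exchanging the two coordinates replaces $(a,h,\ell,m)$ by $(\overline a,h',m,\ell)$. In particular $(h',m)=1$. The last assertion of the lemma follows from $hq\equiv\mp m\pmod\ell$ and $h'q\equiv\mp\ell\pmod m$.

Let $1<s<\frac54$. Fix a smooth function $\phi$ with $\phi(y)=1$ for $y\leq\frac13$ and $\phi(y)+\phi(1-y)=1$. Put
\[
\Phi_+(y):=(1+y)^{-s},\qquad\Phi_-(y):=(1-y)^{-s}\phi(y),
\]
where $\Phi_-(y)=0$ for $y\geq\frac23$. Let
\[
T:=\Big(\frac\ell q\Big)^s\sum_{\substack{f,u\geq1\\ u\equiv\overline hf\bmod\ell}}\frac1{(fu)^{s}}\,\Phi_\pm\Big(\frac{mu}{qf}\Big),
\]
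and let $T'$ be the same expression with $(h',m,\ell)$ in place of $(h,\ell,m)$.

For the plus sign we split $Z(s,s;a/q)$ according to whether $f$ is zero, positive or negative. This gives
\[
Z(s,s;\tfrac aq)=\zeta(2s)(\ell m)^{-s}+T+T'.
\]
For the minus sign $qf=\ell v+mu$ is always positive. We insert $1=\phi(mu/qf)+\phi(\ell v/qf)$ and obtain $Z(s,s;a/q)=T+T'$.

\subsection{Moving the line of integration}

Let $\widetilde\Phi_\pm(z):=\int_0^\infty\Phi_\pm(y)y^{-z-1}\,dy$ for $-s<\Re z<0$. Both functions continue meromorphically to $\Re z>-s$. Their only poles there are simple poles at $z=j\in\Z_{\geq0}$, with residue $-\binom{-s}j(\pm1)^j$. They decay faster than any power of $|\Im z|$ in vertical strips, locally uniformly for complex $s$. For the plus sign these facts follow from $\widetilde\Phi_+(z)=\Gamma(-z)\Gamma(s+z)/\Gamma(s)$, and for the minus sign from repeated integration by parts.

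For $1-s<\sigma<0$, Mellin inversion and \eqref{Z} give
\[
T=\frac{q^{-s}}{2\pi i}\int_{(\sigma)}\widetilde\Phi_\pm(z)\,b^{-z}B(s,z)\,dz,
\]
where
\[
B(s,z):=\ell^{s-z}Z(s+z,s-z;\overline h/\ell)=\sum_{f\geq1}\frac{\zeta(s-z,\overline hf/\ell)}{f^{s+z}} .
\]
In $\Re z\geq\sigma$ the function $B(s,z)$ grows polynomially in vertical strips. Its only pole is at $z=s-1$, with residue $-\zeta(2s-1)$. Moving the line to $\Re z=J+\frac12$, we find
\begin{multline}\label{shift}
q^sT=\widetilde\Phi_\pm(s-1)\,b^{1-s}\zeta(2s-1)+\sum_{j=0}^J\binom{-s}j(\pm b)^{-j}B(s,j)\\
+\frac1{2\pi i}\int_{(J+\frac12)}\widetilde\Phi_\pm(z)\,b^{-z}B(s,z)\,dz .
\end{multline}
For $0<\Re s<\frac54$ and $\Re z=J+\frac12$ we have $\Re(s+z)>\frac32$ and $\Re(s-z)<-\frac14$. Hurwitz's formula then bounds $B(s,z)$ by a power of $|z|$, uniformly in $h$ and $\ell$ and locally uniformly in $s$. So \eqref{shift} continues meromorphically to this strip, and at $s=\frac12$ the integral is $O_J(b^{-J-1/2})$. By \eqref{EZ} we have $B(\frac12,j)=E_j(\overline h/\ell)$. In particular the term $j=J$ is $O_J(b^{-J})$. The same applies to $T'$.

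\subsection{The leading term}

Let $n=\ell m$. The symmetry of $\phi$ gives $2\widetilde\Phi_-(s-1)=\Gamma(1-s)^2/\Gamma(2-2s)$. So the terms of $Z(s,s;a/q)$ that we have not yet evaluated add up to
\begin{align*}
G_+(s)&=\zeta(2s)n^{-s}+2n^{s-1}q^{1-2s}\zeta(2s-1)\frac{\Gamma(1-s)\Gamma(2s-1)}{\Gamma(s)},\\
G_-(s)&=n^{s-1}q^{1-2s}\zeta(2s-1)\frac{\Gamma(1-s)^2}{\Gamma(2-2s)},
\end{align*}
according to the sign. Clearly $n^{1/2}G_-(\frac12)=-\frac\pi2$. Using $\frac{\zeta'}\zeta(0)=\log2\pi$ and $\frac{\Gamma'}\Gamma(\frac12)=-\gamma-\log4$, we also find that as $\omega\to0$
\[
n^{\frac12}G_+(\hf+\omega)=\Big(\frac1{2\omega}+\gamma-\frac{\log n}2\Big)-\Big(\frac1{2\omega}+\log8\pi+\frac{\log n}2-\log q\Big)+o(1)\longrightarrow\lambda_+(b).
\]
Thus $q^{1/2}G_\pm(\frac12)=b^{1/2}\lambda_\pm(b)$. Since $E(a/q)=q^{1/2}Z(\frac12,\frac12;a/q)$, Lemma~\ref{recip} follows.\qed

\begin{thebibliography}{BFKMM}

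\bibitem[AGP]{AGP} W.~R. Alford, A.~Granville and C.~Pomerance, \emph{There are infinitely many Carmichael numbers}, Ann. of Math. 139 (1994), 703--722.

\bibitem[Bet16]{Bet16} S.~Bettin, \emph{On the reciprocity law for the twisted second moment of Dirichlet $L$-functions}, Trans. Amer. Math. Soc. 368 (2016), 6887--6914.

\bibitem[Bet19]{Bet19} S.~Bettin, \emph{High moments of the Estermann function}, Algebra Number Theory 13 (2019), 251--300; arXiv:1701.06601.

\bibitem[BFKMM]{BFKMM} V.~Blomer, \'E.~Fouvry, E.~Kowalski, Ph.~Michel and D.~Mili\'cevi\'c, \emph{On moments of twisted $L$-functions}, Amer. J. Math. 139 (2017), 707--768.

\bibitem[Con]{Con} J.~B. Conrey, \emph{The mean-square of Dirichlet $L$-functions}, arXiv:0708.2699.

\bibitem[CFKS]{CFKS} J.~B. Conrey, E.~Fransen, R.~Klein and C.~Scott, \emph{Mean values of Dedekind sums}, J. Number Theory 56 (1996), 214--226.

\bibitem[CS]{CS} J.~B. Conrey and N.~Shah, \emph{Which numbers are not the sum plus the product of three positive integers?}, arXiv:2112.15551.

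\bibitem[FKM]{FKM} \'E.~Fouvry, E.~Kowalski and Ph.~Michel, \emph{Toroidal families and averages of $L$-functions, I}, arXiv:2303.11664.

\bibitem[HB81a]{HBa} D.~R. Heath-Brown, \emph{An asymptotic series for the mean value of Dirichlet $L$-functions}, Comment. Math. Helv. 56 (1981), 148--161.

\bibitem[HB81b]{HBb} D.~R. Heath-Brown, \emph{The fourth power mean of Dirichlet's $L$-functions}, Analysis 1 (1981), 25--32.

\bibitem[Kat]{Kat} M.~Katsurada, \emph{An application of Mellin--Barnes' type integrals to the mean square of $L$-functions}, RIMS K\^oky\^uroku 958 (1996).

\bibitem[Lan]{Lan} B.~Landreau, \emph{A new proof of a theorem of van der Corput}, Bull. London Math. Soc. 21 (1989), 366--368.

\bibitem[Min]{Min} P.~Minelli, \emph{The first absolute moment of alternating sums of partial quotients}, arXiv:2612.41633.

\bibitem[Nor]{Nor} A.~C. Nordentoft, \emph{Wide moments of $L$-functions II: Dirichlet $L$-functions}, arXiv:2111.03834.

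\bibitem[Wu]{Wu} X.~Wu, \emph{The fourth moment of Dirichlet $L$-functions at the central value}, arXiv:2008.13407.

\bibitem[You11a]{Youa} M.~P. Young, \emph{The reciprocity law for the twisted second moment of Dirichlet $L$-functions}, Forum Math. 23 (2011), 1323--1337.

\bibitem[You11b]{Youb} M.~P. Young, \emph{The fourth moment of Dirichlet $L$-functions}, Ann. of Math. 173 (2011), 1--50.

\end{thebibliography}

\end{document}
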